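\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\W}{\mathcal W}
\newcommand{\hW}{\widehat{\mathcal W}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sG}{\mathsf G}
\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\One}{\mathbf 1}
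\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\title[Exit times and winding in the XY chain]{Exit times and winding number dynamics in the periodic XY chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
At low temperature, the winding number of a periodic XY chain is almost conserved by the Langevin dynamics. Cosco and Shapira estimated its lifetime up to a factor $e^{o(\beta)}$, for inverse temperatures $\beta$ between $\log N$ and the length $N$ of the chain. We find the limit law of this lifetime, with its exact normalization, when $N$ and $\beta$ diverge at arbitrary relative speeds. We also settle their conjectures on the later evolution. For $\beta\ll N$ the winding number converges to a simple random walk as soon as $Ne^{-2\beta}\to0$, and to an Ornstein--Uhlenbeck process on the time scale $e^{2\beta}/\beta$. For $\beta\gtrsim N$ the random walk conjecture is false.
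\end{abstract}
\maketitle

\section{Introduction}

Topological defects govern the phase transition of the two dimensional XY model \cite{KT}. Their simplest relative appears in a ring of $N$ rotors at inverse temperature $\beta$. When $\beta$ is large, neighboring rotors are almost aligned, and the configuration winds an integer number of times around the circle. This number changes only when the angle across some bond reaches $\pi$. That costs an energy close to $2$ and can happen at $N$ places, so the natural parameter of the dynamics is
\[
\Lambda=Ne^{-2\beta}.
\]

Cosco and Shapira \cite{CS} studied the range $\log N\lesssim\beta\ll N$, and obtained the time scale $e^{o(\beta)}/\Lambda$ for the first change of the winding number. They conjectured that, if $\liminf 2\beta/\log N>1$, the correction is polynomial and the winding number converges to a continuous time simple random walk \cite[Conjecture 6.1]{CS}. They also predicted an Ornstein--Uhlenbeck limit at longer times. Caputo, Ott and Shapira \cite{COS} later bounded the relaxation time between $c(N)\beta e^{(2-C/N)\beta}$ and $C\beta^{3/2}N^2e^{2\beta}$. Berglund, Medvedev and Simpson \cite{BMS} classified the critical points and proved an Eyring--Kramers formula for transitions between twisted states, with $N$ fixed and $\beta\to\infty$. Here we obtain sharp results in the joint limit.

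Let us explain what to expect. In a long chain, the configuration with one bond at $\pi$ and the others at $0$ is nearly a saddle point. Its unstable eigenvalue is $-4/3$, and the eigenvector decays like $3^{-|j|}$. Kramers' formula then suggests that each bond slips in each direction at rate $\frac{2}{3\pi}e^{-2\beta}$. This is the correct rate for the random walk, but it does not give the first change of the winding number, for two reasons. First, a bond may touch $\pi$ and fall back. Second, when $\Lambda$ is not small, some bonds are already close to $\pi$ at time $0$.

The strategy proposed in \cite{CS} is to prove that the chain mixes between two jumps. However, long spin waves need a time of order $N^2$ to relax, which can be much longer than $1/\Lambda$. We will instead average over the position of the slip, and reduce the questions about long times to estimates at equilibrium.

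\section{Model and notation}

Let $\mathcal S=\rr/2\pi\zz$. For $x\in\mathcal S^N$, indexed by $\zz/N\zz$, the \emph{bonds} are $\theta_j=x_j-x_{j-1}\in(-\pi,\pi]$, and the winding number is $\W=\frac1{2\pi}\sum_j\theta_j$. The chain evolves according to\footnote{The equation of \cite{CS} has a coupling $J$ and a noise $\sigma$. It becomes \eqref{eq:sde}, with $\beta=2J/\sigma^2$, when time is multiplied by $J$. The Gibbs weight is written there as $e^{-H/2\sigma^2}$ instead of $e^{-2H/\sigma^2}$, so the exponent $J/\sigma^2$ of \cite{CS} should be read as $2\beta$. Numbering refers to the arXiv version.}
\begin{equation}\label{eq:sde}
\dd X=-\nabla H(X)\,\dd t+\sqrt{2/\beta}\,\dd B,\qquad H=-\sum_j\cos\theta_j .
\end{equation}
The reversible probability measure is $\mu\propto e^{-\beta H}\dd x$, and the Dirichlet form is $\cE(f)=\beta^{-1}\mu(|\nabla f|^2)$. Let $D$ be the open set where $\W=k$ and no bond equals $\pi$, and let $\tau$ be the exit time from $D$. We write $\mu_k=\mu(\cdot\,|D)$, and $\cE_k$ for the Dirichlet form with $\mu_k$ in place of $\mu$. Set
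\[
s^2=\frac{N}{4\pi^2\beta},\qquad r=\frac{2}{3\pi}.
\]
Our standing assumption is
\[
N\to\infty,\qquad \beta=\beta_N\to\infty,\qquad k=k_N=O(1+s).
\]
It allows every fixed $k$ and every winding number that is typical at equilibrium. We call $\beta=o(N)$ the \emph{fluctuating regime}, and $N=O(\beta)$ the \emph{rigid regime}. In the proofs we may pass to a subsequence that lies in one of them, with $k$ constant in the second. The letters $c,C$ denote positive constants, $\varphi$ is the standard Gaussian density, and a superscript $i$ means translation by $i$ along the chain. We fix a smooth even $\chi:\rr\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

The constants in our first theorem come from the quadratic approximation of a saddle. On $\rr^\zz$, consider the infinite measure and the energy
\[
m(\dd z)=\frac{e^{z_0^2/2}}{\sqrt{2\pi}}\dd z_0\prod_{j\ne0}\varphi(z_j)\dd z_j,\qquad
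\cI(u)=\sum_{i\in\zz}m\big((\sD_iu)^2\big),\quad \sD_i=\partial_{z_i}-\partial_{z_{i+1}}.
\]
For $\zeta\in(-\infty,\infty]$, call $u$ \emph{admissible} if it is a bounded Lipschitz function of finitely many coordinates, with $u=0$ for $z_0\le\zeta'$ and $u=1$ for $z_0\ge\zeta''$, for some real $\zeta'<\zeta''<\zeta$. Let $\capa(\zeta)$ be the infimum of $\cI$ over admissible functions, and let $\kappa=2\capa(0)$. We will see that
\begin{equation}\label{eq:capbounds}
\capa(\zeta)\ge\capa(\infty)=r,\qquad \frac{8}{3\pi}\le\kappa\le\frac4\pi .
\end{equation}
The barrier for bringing one bond up to $\pi$ is $\Gamma_k=\max_{[0,\pi]}V_k$, where
\[
V_k(\vartheta)=N\cos\frac{2\pi k}N-\cos\vartheta-(N-1)\cos\frac{2\pi k-\vartheta}{N-1}.
\]
The number $\zeta_k=(2k-1)\pi\sqrt\beta/N$ measures the offset between the saddle and $\partial D$. With $c_\zeta=e^{-\min(\zeta,0)^2/2}$, put
\[
K_k=\begin{cases}c_\zeta\capa(\zeta)&\text{if }\zeta_k\to\zeta\in(-\infty,\infty],\\ \sqrt{2/\pi}\,|\zeta_k|&\text{if }\zeta_k\to-\infty,\end{cases}
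\qquad
\lambda=N\big(K_ke^{-\beta\Gamma_k}+K_{-k}e^{-\beta\Gamma_{-k}}\big).
\]
Finally, let $\sG$ be the continuous centered Gaussian process whose covariance is $1-\frac{A(t-u)}{A(u)A(t)}$ for $0\le u\le t$, where
\begin{equation}\label{eq:A}
A(t)=\frac43e^{4t/3}-\frac1\pi\int_0^4\sqrt{\frac{4-x}{x}}\,\frac{e^{-xt}}{3x+4}\,\dd x,
\end{equation}
and let $F(t)=\sqrt{2/\pi}\;\ee\int_0^{\max_{[0,t]}\sG}e^{z^2/2}\dd z$.

\begin{thm}\label{thm:exit}
The following hold for every $t>0$.
\begin{enumerate}
\item[(i)] If $\Lambda\to0$ and $\zeta_{k},\zeta_{-k}$ have limits in $[-\infty,\infty]$, then
\[
\pp_{\mu_k}(\lambda\tau>t)\to e^{-t}.
\]
When $\beta=o(N)$, both limits are $0$ and $\lambda\sim\kappa Ne^{-2\beta}$.
\item[(ii)] If $\Lambda\to\Lambda_\infty\in(0,\infty)$, then $\pp_{\mu_k}(\tau>t)\to e^{-\Lambda_\infty F(t)}$.
\item[(iii)] If $\Lambda\to\infty$, then $\pp_{\mu_k}(\Lambda^2\tau>t)\to e^{-4\sqrt t/\pi}$.
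\end{enumerate}
\end{thm}

Every sequence of parameters has a subsequence covered by one of these cases. The last sentence of (i) follows from $\Gamma_k=2+O((1+|k|)/N)$. In (iii) the time scale is $\Lambda^{-2}$ and not $\Lambda^{-1}$, so the constant $C$ in the lower bound \cite[Theorem 2.2]{CS} has to be at least $1$.

We next follow the winding number beyond its first change.

\begin{thm}\label{thm:walk}
Start the chain from $\mu_k$. The limits below are in the sense of finite dimensional distributions.
\begin{enumerate}
\item[(i)] If $\beta=o(N)$ and $\Lambda\to0$, then $\W\big(X(\frac{3\pi e^{2\beta}}{4N}\,t)\big)-k$ converges to the continuous time simple symmetric random walk with jump rate $1$.
\item[(ii)] If $\beta=o(N)$ and $k/s\to u_0$, then $s^{-1}\W\big(X(\frac{3e^{2\beta}}{8\pi\beta}\,t)\big)$ converges to the solution of $\dd\mathcal U=-\mathcal U\,\dd t+\sqrt2\,\dd B$ with $\mathcal U(0)=u_0$.
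\item[(iii)] If $N=O(\beta)$ and $k=0$, then $\pp_{\mu_0}(\W(X(t))=0)\ge c$ for all $t$. Hence no choice of time unit gives a simple random walk limit.
\end{enumerate}
\end{thm}

The time unit of \cite[Conjecture 6.1]{CS} is asymptotic to $1/(2\lambda)$, with $k=0$. Both parts of that conjecture therefore hold for $\beta=o(N)$, with a constant prefactor, except that the jump rate in this unit is $r/\kappa$ instead of $1$. Its second part fails for $\beta\gtrsim N$. Its first part fails for $\beta\gg N\log\beta$, because $\Gamma_0-2\sim\pi^2/(2N)$. The convergence in Theorem \ref{thm:walk}(i) cannot hold in the Skorokhod sense: the walk jumps at rate $2r\Lambda$, while the first exit occurs at rate $\kappa\Lambda\ge4r\Lambda$.

\section{Some properties of equilibrium}

Let $\rP$ be the law under which the bonds are independent, with density $h\propto e^{\beta\cos\theta}$, and let $\rE$ be its expectation. As observed in \cite[Section 3]{CS}, the law of the bonds under $\mu$ is $\rP$ conditioned on their sum being in $2\pi\zz$. Thus, if $g_n$ is the $\rP$-density of $\frac1{2\pi}\sum_{j=1}^n\theta_j$ and $J$ is a set of fewer than $N$ bonds,
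\begin{equation}\label{eq:marg}
\mu(\theta_J\in\dd\vartheta,\ \W=j)=\frac{g_{N-|J|}\big(j-\frac1{2\pi}\sum_{i\in J}\vartheta_i\big)}{\sum_{l\in\zz}g_N(l)}\,\rP(\theta_J\in\dd\vartheta).
\end{equation}

\begin{lem}\label{lem:llt}
Let $N/2\le n\le N$. Let $\eta_j$ be i.i.d., with a density that is bounded by $Ce^{-cu^2}$ and converges pointwise to $\varphi$ as $N\to\infty$. Then the density of $n^{-1/2}\sum_{j\le n}(\eta_j-\rE\eta_j)$ converges uniformly to $\varphi$. This applies to $\eta_j=\sqrt\beta\theta_j$. Moreover, $|\sum_{l\in\zz}g_n(l+u)-1|\le C/s$ for all $u$.
\end{lem}

\begin{proof}
The characteristic function $\phi$ of $\eta_j$ converges uniformly to $e^{-t^2/2}$, and all moments converge. Hence, for a small $\delta$, we have $|\phi(t)|\le e^{-t^2/4}$ for $|t|\le\delta$ and $|\phi(t)|\le1-c$ otherwise. Also $\int|\phi|^2\le C$. Fourier inversion and dominated convergence give the first claim. For $\eta_j=\sqrt\beta\theta_j$, the Fourier coefficients of $\sum_lg_n(l+\cdot)$ are $\phi(l/\sqrt\beta)^n$, and $\sum_l\phi(l/\sqrt\beta)^2\le C\sqrt\beta$ by Parseval's identity. The terms with $l\neq0$ therefore contribute at most $\sum_{l\ne0}e^{-nl^2/4\beta}+C(1-c)^{n-2}\sqrt\beta\le C/s$.
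\end{proof}

In particular $\mu(\W=0)\ge c/(1+s)$. The semigroup $P_t$ of $X$ satisfies $\mu(\One_DP_t\One_D)=\mu((P_{t/2}\One_D)^2)\ge\mu(D)^2$, and this already proves Theorem \ref{thm:walk}(iii).

\begin{lem}\label{lem:fluct}
In the fluctuating regime the following hold.
\begin{enumerate}
\item[(a)] $s\mu(\W=j)=\varphi(j/s)+o(1)$ uniformly in $j$. If $|J|$ is bounded, the density with respect to $\rP$ of the $\mu_k$-law of $\theta_J$ tends uniformly to $1$.
\item[(b)] Let $U\ge0$ and $n\in\zz$ be functions of the same set of at most $N/2$ bonds. Then $\frac12\rE U\le\mu(U)\le2\rE U$, and $\mu(U;\W+n=j)\le Cs^{-1}\rE U$ for all $j$.
\item[(c)] If $U$ depends on an interval of $o(N)$ bonds, then for all $j$
\[
\mu\Big(\big(\textstyle\sum_iU^i\big)^2;\W=j\Big)\le Cs^{-1}N\sum_i|\rE(UU^i)|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from \eqref{eq:marg} and Lemma \ref{lem:llt}. For (c), cut the ring into four arcs and apply (b) to the square of each partial sum.
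\end{proof}

\begin{lem}\label{lem:rigid}
In the rigid regime, the $\mu_k$-density of $\theta_0$ is $(1+o(1))\sqrt{\beta/2\pi}\,e^{-\beta V_k(\vartheta)}$. Given $\theta_0=\vartheta$, put $a=\frac{2\pi k-\vartheta}{N-1}$. Any fixed number of the variables $\eta_j=\sqrt\beta(\theta_j-a)$, $j\ne0$, have a joint conditional density that is bounded by $Ce^{-c|\eta|^2}$ and converges to the standard Gaussian density. All of this is uniform in $\vartheta$.
\end{lem}

\begin{proof}
For any $a=O(1/N)$, consider the density on $(-\pi,\pi)$
\[
h_a(\theta)=Z_a^{-1}\exp\big\{\beta(\cos\theta-\cos a+(\theta-a)\sin a)\big\}.
\]
In terms of $\eta=\sqrt\beta(\theta-a)$, the exponent is at most $-c\eta^2$, and it differs from the exponent for $a=0$ by $O(a^2\eta^2+|a||\eta|^3/\sqrt\beta)$. So $Z_a/Z_0=1+o(1/N)$, the mean of $\eta$ is $o(1/N)$, and Lemma \ref{lem:llt} applies to $\eta$. On the hyperplane $\sum_{j\le n}\theta_j=na$ we have
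\[
\textstyle\prod h(\theta_j)=(Z_a/Z_0)^ne^{\beta n(\cos a-1)}\prod h_a(\theta_j).
\]
For $n\in\{N-1,N\}$ this gives $g_n(na/2\pi)\sim\varphi(0)s^{-1}e^{\beta n(\cos a-1)}$, and the first claim follows from \eqref{eq:marg}. It also shows that the conditional density in the second claim is a product of copies of $h_a$, times a ratio of two densities of sums. By Lemma \ref{lem:llt} this ratio is bounded and tends to $1$.
\end{proof}

We now zoom in on a saddle. Let $\alpha=0$ in the fluctuating regime and $\alpha=\frac{(2k-1)\pi}{N-2}$ in the rigid one. With $\hat\theta_0$ the representative of $\theta_0$ in $[0,2\pi)$, set
\[
z_0=\sqrt\beta(\hat\theta_0-\pi+\alpha),\qquad z_j=\sqrt\beta(\theta_j-\alpha)\quad(j\ne0),\qquad
\nu=e^{\beta\Gamma_k}\mu_k(\,\cdot\,;\theta_0>0).
\]

\begin{corollary}\label{cor:zoom}
Assume $\zeta_k\to\zeta>-\infty$, and fix $n,M$. On $\{|z_0|\le M\}$, the $\nu$-density of $(z_j)_{|j|\le n}$ is bounded by $Ce^{-c|z|^2}$ and converges a.e.\ to its density under $c_\zeta\One_{z_0<\zeta}\,m$. On the same set, the $z_j$ have Gaussian tails uniformly in $j$.
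\end{corollary}

\begin{proof}
In the fluctuating regime use Lemma \ref{lem:fluct} and $\beta^{-1/2}h(\pi+z_0/\sqrt\beta)\sim e^{-2\beta}e^{z_0^2/2}/\sqrt{2\pi}$. In the rigid regime use Lemma \ref{lem:rigid}. There $V_k\to1-\cos$ in $C^2$ and $V_k'(\pi-\alpha)=0$. Hence $\beta(\Gamma_k-V_k(\theta_0))=\frac12z_0^2-\frac12\min(\zeta,0)^2+o(1)$, while $\sqrt\beta(a-\alpha)=-z_0/(N-1)$.
\end{proof}

\section{Crossing a saddle}

\subsection{The unstable direction}
Let $\sS$ be the map that changes the sign of the coordinate $z_0$, and put
\[
\vc_j=3^{-|j|},\qquad \ve_j=\vc_j-\vc_{j+1},\qquad \vv_j=\ve_j-\ve_{j-1},\qquad y=\vc\cdot z .
\]
Moving the rotors by $\ve$ moves the bonds by $\vv$. One checks that $\sS\vv=-\frac43\vc$ and $\vc\cdot\vv=|\ve|^2=1$. Consequently the translation by $t\vv$ maps a measure $p\,m$ to $(T_tp)\,m$, where
\begin{equation}\label{eq:T}
T_tp(z)=p(z-t\vv)\,e^{-\frac43ty+\frac23t^2},\qquad m\big((T_tp)^2\big)=m\big(p^2e^{-\frac43ty-\frac23t^2}\big).
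\end{equation}
Under $m$, the variable $y-z_0$ is Gaussian with variance $1/4$ and independent of $z_0$. It follows that $y$ has density $\sqrt r\,e^{2y^2/3}$, and that sets of the form $\{y<a,z_0>b\}$ or $\{y>a,z_0<b\}$ have finite measure. As usual in the Eyring--Kramers theory \cite{BEGK}, we will use the error function
\[
Q(y)=\sqrt r\int_{-\infty}^ye^{-2u^2/3}\dd u,
\]
for which $Q(\infty)=1$, $Q(y)-\One_{y>0}\in L^2(m)$ and $\cI(Q(y))=r$. The next lemma is proved in the appendix. In it, weak derivatives are defined by integration by parts against smooth compactly supported functions of $(z_j)_{|j|\le n}$, $n\ge0$.

\begin{lem}\label{lem:cap}
Let $u$ be bounded, with weak derivatives $\sD_iu$. If $u-\One_{y>0}\in L^2(m)$ and $u=1$ on $\{z_0>\zeta\}$, then $\cI(u)\ge\capa(\zeta)$. Moreover, \eqref{eq:capbounds} holds.
\end{lem}

On the chain we define $y,\ve,\vv$ by the same formulas, after setting $\vc_j=0$ for $|j|\ge R=\lceil\log\min(\beta,N)\rceil$. This changes $\vc,\ve,\vv$ by $O(3^{-R})$ in $\ell^1$. Let $\cC$ be the class of non-negative, continuous, compactly supported functions of $(y,z_{-n},\dots,z_n)$, for some $n$. They make sense both on $\rr^\zz$ and on the chain.

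\subsection{A path argument}
In this subsection we are in the fluctuating regime. As in \cite[Section 5]{CS}, we move configurations along paths that create one slip, and we average over the position of the slip. To get the exact constant, our paths cross the saddle in the direction $\ve$ and carry a weight.

Let $\hW=\W+\One_{\theta_0<0}$, which does not change when $\theta_0$ crosses $\pi$. For $f\in H^1(\mathcal S^N)$ and a finitely supported $\psi:\zz\to\rr$, write
\begin{gather*}
\|\psi\|^2=\frac1s\sum_j\psi(j)^2,\qquad \cA\psi(j)=\Big(1-\frac j{s^2}\Big)\psi(j+1)-\psi(j),\\
\cN=\|\psi\|\Big(\sqrt{\cE(f)/\Lambda}+\frac{\mu(f^2)^{1/2}}s\Big).
\end{gather*}
For a function $U$ of at most $N/2-1$ bonds and a vector $d\in\rr^N$, set
\[
\|U\|_*^2=e^{2\beta}\,\rE U^2,\qquad
\cJ(U,d)=\frac1{\Lambda\sqrt\beta}\sum_i\mu\big(\psi(\hW^i)\,U^i\,d^i\cdot\nabla f\big).
\]
If $U$ is a bounded continuous function of $(y,z_{-n},\dots,z_n)$ with bounded support in $z_0$, then $\|U\|_*^2\to m(U^2)$. Since $\sum_i(d^i\cdot\nabla f)^2\le|d|_1^2|\nabla f|^2$, the Cauchy--Schwarz inequality and Lemma \ref{lem:fluct}(b) give, with an absolute constant,
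\begin{equation}\label{eq:flux}
|\cJ(U,d)|\le C|d|_1\|U\|_*\,\cN .
\end{equation}
This remains true with $\W+n$ in place of $\hW$, for $n$ as in Lemma \ref{lem:fluct}(b).

\begin{proposition}\label{prop:path}
Let $p\in\cC$ with $m(p)=1$. There are numbers $\eps_L$, tending to $0$ as $L\to\infty$, such that for each fixed $L$, uniformly in $f$ and $\psi$,
\begin{equation}\label{eq:full}
\Big|\mu\big(f\,\cA\psi(\W)\big)-\cJ\Big(\int_{-L}^LT_tp\,\dd t,\ \ve\Big)\Big|\le(\eps_L+o(1))\cN,
\end{equation}
\begin{multline}\label{eq:half}
\Big|\frac1\Lambda\sum_i\mu\big(f\psi(\hW^i)p^i\big)-\mu\big(f\psi(\W)\big)-\cJ\Big(\int_{-L}^0T_tp\,\dd t,\ \ve\Big)\Big|\\
\le(\eps_L+o(1))\cN+o(1)\frac{\|f\|_\infty}s\sum_j|\psi(j)|.
\end{multline}
\end{proposition}

\begin{proof}
\emph{The path.} Choose an integer $\ell\le\beta^2$ with $\beta\ll\ell\ll N$. Let $I=[-R,R]$ and $I'=(R,R+\ell]$. The bonds of $I'$ will absorb the twist. Put $b^*=\pi(\One_{\{0\}}-\ell^{-1}\One_{I'})$, and let $b(t)$, $t\in[-2,2]$, be the piecewise affine path with vertices
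\[
b(-2)=0,\qquad b(-1)=b^*-\vv,\qquad b(1)=b^*+\vv,\qquad b(2)=2b^*.
\]
The coordinates of $b(t)$ sum to zero, so $b(t)$ is the change of the bonds under a displacement $\gamma(t)$ of the rotors in $I\cup I'$. We have $|\dot\gamma|_1\le C\ell$, and $\dot\gamma=\ve$ on $(-1,1)$.

\emph{The weight.} Let $\bar h$ be $h$ conditioned on $|\theta|\le\beta^{-1/4}$. With $\eta=\sqrt\beta\theta$, let $w(\theta)$ be the function $p(\eta)e^{\eta_0^2}\One\{\max_I|\theta_j|\le\beta^{-1/4}\}$ divided by its $\rP$-mean. This mean tends to $m(p)=1$, so $w$ is bounded. Define, with angles taken modulo $2\pi$,
\begin{gather*}
\rho_t=w(\theta-b(t))\prod_{j\in I}\frac{h(\theta_j-b_j(t))}{h(\theta_j)}\prod_{j\in I'}\frac{\bar h(\theta_j-b_j(t))}{h(\theta_j)},\\
\Theta(t)=\frac1N\sum_i\mu\big(\psi(\W)\rho_{-2}^i\,f(x+\gamma^i(t))\big)=\frac1N\sum_i\mu\big(\psi(\W(x-\gamma^i(t)))\,\rho_t^i\,f\big).
\end{gather*}
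The last equality is a change of variables. The derivative $\Theta'(t)$ is given by the last expression with $\dot\gamma^i\cdot\nabla f$ in place of $f$. When we start in the support of $\rho_{-2}$, only the bond $0$ crosses $\pi$. So on the support of $\rho_t$, the number $\W(x-\gamma(t))$ equals $\W$ for $t\le-1$, $\hW$ for $|t|\le1$, and $\W+1$ for $t\ge1$. We will obtain \eqref{eq:full} by integrating $\Theta'$ over $[-2,2]$, and \eqref{eq:half} by integrating it over $[-2,0]$.

\emph{The two ends.} For $u\in[0,2\pi]$ let $\Pi_u=\prod_{I'}\bar h(\theta_j+u/\ell)/h(\theta_j)$, so that $\rho_{-2}=w\Pi_0$ and $\rho_2=w\Pi_{2\pi}$. The function $2\cos(\theta-b)-\cos\theta$ is a sinusoid of amplitude $\sqrt{5-4\cos b}\in[1,1+b^2]$. Hence
\begin{equation}\label{eq:shift}
\int\frac{h(\theta-b)^2}{h(\theta)}\,\dd\theta\le e^{\beta b^2}.
\end{equation}
Therefore $\rE\Pi_u^2\le1+u^2\beta/\ell+o(\beta/\ell)$. With $\Sigma=\sum_{I'}\theta_j$, we also have $\rE\Pi_u=1$, $\rE(\Pi_u\Sigma)=-u$ and $\rE\Sigma^2\sim\ell/\beta$. Expanding the square shows that the centered variable $\Upsilon_u=\Pi_u-1+u\beta\Sigma/\ell$ has variance $o(\beta/\ell)$. Now write
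\[
w\Pi_u=1-u\beta\Sigma/\ell+\Upsilon_u+(w-1)\Pi_u .
\]
The average of the translates of $u\beta\Sigma/\ell$ is exactly $\frac u{2\pi}\W/s^2$. Translates of $\Upsilon_u$ at distance more than $\ell$ are independent under $\rP$. Translates of $(w-1)\Pi_u$ at distance more than $2R$ are orthogonal, as one sees by integrating the leftmost factor $w-1$ first. By Lemma \ref{lem:fluct}(c), the average of the translates of the last two terms has second moment at most $C(R+o(\beta))/(sN)=o(s^{-3})$ on each event $\{\W=j\}$. Thus
\[
\Theta(-2)=\mu(f\psi(\W))+o(\cN),\qquad \Theta(2)-\Theta(-2)=\mu(f\,\cA\psi(\W))+o(\cN).
\]

\emph{Away from the saddle.} Since $w\le C\One_{|\eta_0|\le C}$, inequality \eqref{eq:shift} gives, with $b=b(t)$,
\[
\rE\rho_t^2\le C\exp\Big\{\beta(1-\cos b_0)+C\sqrt\beta\,|\sin b_0|+\beta\sum_{j\ne0}b_j^2\Big\}.
\]
Here $\vv_0=4/3$, $\sum_{j\ne0}\vv_j^2\to4/9$, and $I'$ contributes $O(\beta/\ell)$ to the exponent. Using $\cos u\le1-0.4u^2$ for $|u|\le4/3$, we get
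\begin{equation}\label{eq:tail}
\|e^{-2\beta}\rho_{t/\sqrt\beta}\|_*\le Ce^{-t^2/8+C|t|}\qquad\text{for }|t|\le\sqrt\beta .
\end{equation}
For $1\le|t|\le2$, the terms $1-\cos b_0$ and $b_j^2$, $j\in I\setminus\{0\}$, are largest at $|t|=1$. So $\rE\rho_t^2\le Ce^{7\beta/4+C\sqrt\beta}$. By \eqref{eq:flux}, these $t$ contribute at most $C\ell\sqrt\beta\,e^{-\beta/8+C\sqrt\beta}\cN=o(\cN)$.

\emph{Near the saddle.} The remaining part of the integral of $\Theta'$ is $\cJ(\int e^{-2\beta}\rho_{t/\sqrt\beta}\,\dd t,\ve)$, where $t$ runs over $[-\sqrt\beta,\sqrt\beta]$ or $[-\sqrt\beta,0]$. We claim that, for fixed $t$,
\begin{equation}\label{eq:conv}
\|e^{-2\beta}\rho_{t/\sqrt\beta}-T_tp\|_*\to0 .
\end{equation}
Both functions vanish unless $|z_0|\le C$. The factor of $\rho_{t/\sqrt\beta}$ coming from $I'$ is $\Pi_\pi$, which is independent of the rest and tends to $1$ in $L^2(\rP)$. On the event $\{\max_I|z_j-t\vv_j|\le\beta^{1/4}\}$, Taylor's formula shows that the other factors multiply to $e^{2\beta}p(z-t\vv)$ times
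\[
\exp\Big\{\tfrac12z\cdot\sS z-\tfrac12(z-t\vv)\cdot\sS(z-t\vv)+o(1)\Big\}=e^{-\frac43ty+\frac23t^2+o(1)} .
\]
Off this event $\rho_{t/\sqrt\beta}=0$, and the bounded function $T_tp$ contributes $o(1)$. This proves \eqref{eq:conv}.

Now \eqref{eq:full} follows from \eqref{eq:flux}, \eqref{eq:tail} and dominated convergence, with $\eps_L=C\int_{L}^\infty e^{-t^2/8+Ct}\dd t$. For \eqref{eq:half} it remains to replace $e^{-2\beta}\rho_0$ by $p$ in $\Theta(0)$. Both vanish for $|z_0|>C$, so \eqref{eq:conv} gives $e^{2\beta}\rE|e^{-2\beta}\rho_0-p|\to0$. Lemma \ref{lem:fluct}(b) then gives the last error term.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section and the next we work under the assumptions of Theorem \ref{thm:exit}(i), and write $S(t)=\pp_{\mu_k}(\tau>t)$. The semigroup $P^D_t$ of the process killed on leaving $D$ is symmetric in $L^2(\mu_k)$, and its Dirichlet form is $\cE_k$ on $H^1_0(D)$ \cite[Section 4.4]{FOT}. We extend functions in $H_0^1(D)$ by zero. The symmetry $x\mapsto-x$ exchanges exits through $\pi$ and through $-\pi$, and it exchanges $k$ and $-k$.

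\begin{proposition}\label{prop:lower}
For all $t>0$, $\liminf S(t/\lambda)\ge e^{-t}$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. We first construct a bounded function $u_+$ on $D$, equal to $1$ near the face $\theta_0=\pi$, such that
\[
\cE_k(u_+)\le(1+\eps+o(1))K_ke^{-\beta\Gamma_k},\qquad\mu_k(u_+\ne0)\le Ce^{-\beta\Gamma_k}.
\]
If $\zeta_k\to\zeta>-\infty$, take $u_+=u(z)\One_{\theta_0>0}$ with $u$ admissible and almost optimal, and apply Corollary \ref{cor:zoom}.

If $\zeta_k\to-\infty$, we are in the rigid regime, with $\alpha<0$, $\Gamma_k=V_k(\pi)$ and $V_k'(\pi)\sim|\alpha|$. Put $q=\beta|\alpha|(\pi-\theta_0)$. By Lemma \ref{lem:rigid}, on bounded subsets of $(0,\infty)$ the density of $q$ is
\begin{equation}\label{eq:layer}
(1+o(1))\,\varrho\,e^{q},\qquad\varrho=\frac{e^{-\beta\Gamma_k}}{\sqrt{2\pi}\,|\zeta_k|}.
\end{equation}
Take $u_+=u(q)$, where $u$ is smooth, compactly supported, equal to $1$ near $0$, and $\int_0^\infty u'^2e^q\dd q\le1+\eps$. Such a $u$ is obtained by approximating $e^{-q}$. Since $\beta^{-1}|\nabla q|^2\sim2\zeta_k^2$ and $2\zeta_k^2\varrho=K_ke^{-\beta\Gamma_k}$, this choice works.

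Define $u_-$ symmetrically for the face $\theta_0=-\pi$, and let $f=(1-\max_{i,\pm}u_\pm^i)_+\in H_0^1(D)$. Then $\cE_k(f)\le N(\cE_k(u_+)+\cE_k(u_-))\le(1+\eps+o(1))\lambda$. Also $f\to1$ in $L^2(\mu_k)$, because $Ne^{-\beta\Gamma_{\pm k}}\to0$. Jensen's inequality for the spectral measure of $f$ gives
\[
S(t/\lambda)+o(1)=\mu_k(fP^D_{t/\lambda}f)\ge\mu_k(f^2)\exp\Big\{-\frac{t\,\cE_k(f)}{\lambda\mu_k(f^2)}\Big\}\ge e^{-(1+\eps)t}-o(1).\qedhere
\]
\end{proof}

\section{Upper bound}

\subsection{Reduction to a functional inequality}
Call a function \emph{invariant} if it is unchanged by global rotations and by translations along the chain.

\begin{proposition}\label{prop:upper}
Let $f=f_N\in H_0^1(D)$ be invariant, with $0\le f\le1$ and $\cE_k(f)=O(\lambda)$. Then $\cE_k(f)\ge\lambda(\mu_k(f)^2-o(1))$.
\end{proposition}

\noindent\textbf{Conclusion of the proof of Theorem \ref{thm:exit}(i).}
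The function $f=P^D_{t/2\lambda}1$ is invariant, and the spectral theorem gives $\cE_k(f)=-S'(t/\lambda)\le\lambda/t$. By Propositions \ref{prop:upper} and \ref{prop:lower},
\[
-\lambda^{-1}S'(t/\lambda)\ge S(t/2\lambda)^2-o(1)\ge e^{-t}-o(1).
\]
Integrating in $t$ and using Fatou's lemma yields $\limsup S(t/\lambda)\le e^{-t}$. \qed

\subsection{Proof of Proposition \ref{prop:upper}}
We must compare the values of $f$ near a saddle with its mean. In the fluctuating regime this is done by \eqref{eq:half}. In the rigid regime we use convexity instead. Let
\[
D'=D\cap\{\max_j|\theta_j|<3/2\},\qquad O=D\cap\{\theta_0>\pi-\delta,\ \max_{j\ne0}|\theta_j|<\delta\},
\]
where $\delta$ is a small absolute constant.

\begin{lem}\label{lem:hardy}
In the rigid regime, let $f\in H^1_0(D)$ be invariant, let $\tilde f=\mu_k(f|D')$, and let $1\le L\le\sqrt\beta/3$. Then
\[
\mu_k\big((f-\tilde f)^2;\,O,\sqrt\beta\,\partial_\ve H\ge L\big)+\mu_k\big(f^2;\,O,\sqrt\beta\,\partial_\ve H\le-L\big)\le\frac{C}{NL^2}\cE_k(f).
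\]
\end{lem}

\begin{proof}
Take $x$ in the first of the two sets, and let $U(t)=H(x-t\ve)$. For $t\le1/2$ we have $U''\le\frac{16}9(\frac14-\cos\frac23)+O(\delta)+o(1)<0$. For $1/2\le t\le3/2$ we have $U'\le\frac43(\frac t3-\sin\frac{4t}3)+O(\delta)+o(1)\le-\frac13$. Hence $U(t)\le U(0)-tL/\sqrt\beta$ on $[0,3/2]$, and $U(3/2)\le U(0)-1/3$. By Minkowski's inequality and a change of variables, the $L^2(\mu_k)$ norm of $f(x)-f(x-\frac32\ve)$ on the first set is at most
\[
\int_0^{3/2}e^{-tL\sqrt\beta/2}\dd t\ \mu_k\big((\partial_\ve f)^2\big)^{1/2}\le\frac CL\sqrt{\cE_k(f)/N}.
\]
Here we used that, by invariance, $\mu_k((\partial_if)^2)=\beta\cE_k(f)/N$ for every $i$.

The point $x-\frac32\ve$ lies in $D'$. In the bond variables $D'$ is convex, and the Hessian of $\beta H$ on it is at least $\beta\cos(3/2)$. The Brascamp--Lieb inequality \cite{BL} thus gives a Poincar\'e inequality on $D'$ with constant $C/\beta$. The gradient in the bond variables is at most $CN|\nabla f|$. So the squared norm of $f(x-\frac32\ve)-\tilde f$ on the first set is at most $Ce^{-\beta/3}N^2\cE_k(f)\le\cE_k(f)/(N\beta)$.

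For the second set, move along $+\ve$ instead. The same estimates on $U$ hold, and $f(x+\frac32\ve)=0$ because this point has winding number $k-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We pass to subsequences freely, and may assume $\mu_k(f)\to\bar f>0$. In the rigid regime $\mu_k(D')\to1$ by Lemma \ref{lem:rigid}, so also $\tilde f\to\bar f$. Let $O_\pm=\{\pm\theta_0>\max_{j\ne0}|\theta_j|\}$ and $\cE_\pm=\beta^{-1}\mu_k(|\nabla f|^2;O_\pm)$. By invariance, $\cE_k(f)=N(\cE_++\cE_-)$. By symmetry it is enough to prove
\begin{equation}\label{eq:gate}
\cE_+\ge K_ke^{-\beta\Gamma_k}(\bar f^2-o(1)).
\end{equation}
Moreover, \eqref{eq:gate} is needed only when $NK_ke^{-\beta\Gamma_k}\ge c\lambda$. We may thus assume
\begin{equation}\label{eq:apriori}
\cE_k(f)\le CNK_ke^{-\beta\Gamma_k}.
\end{equation}

\emph{The case $\zeta_k\to\zeta>-\infty$.} By Corollary \ref{cor:zoom} and a diagonal argument, there is a function $f_*:\rr^\zz\to[0,1]$, vanishing for $z_0>\zeta$, such that $\nu(f\phi)\to c_\zeta m(f_*\phi)$. This holds for every $\phi$ of polynomial growth that depends on finitely many coordinates and has bounded support in $z_0$. By approximation it also holds for $\phi\in\cC$.

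Take finitely many smooth compactly supported functions $\phi_i$ of $(z_j)_{|j|\le n}$. We have $\partial_iH=\sin\theta_i-\sin\theta_{i+1}$ and
\begin{equation}\label{eq:sin}
\sqrt\beta(\sin\theta_j-\sin\alpha)=(\sS z)_j\cos\alpha+O(z_j^2/\sqrt\beta).
\end{equation}
Integration by parts therefore gives
\[
\sum_i\nu\big(\beta^{-1/2}\phi_i\,\partial_if\big)\to-c_\zeta\sum_im\Big(f_*\big[\sD_i\phi_i-((\sS z)_i-(\sS z)_{i+1})\phi_i\big]\Big).
\]
For fixed $M$, a union bound shows that $\nu(\{|z_0|\le M\}\setminus O_+)$ is $O(\Lambda)$ in the fluctuating regime and $O(Ne^{-c\beta})$ in the rigid one. By \eqref{eq:apriori} and invariance, each $\beta^{-1/2}\partial_if$ is bounded in $L^2(\nu)$. So the left-hand side is at most $(e^{\beta\Gamma_k}\cE_+)^{1/2}(\sum_i\nu(\phi_i^2))^{1/2}+o(1)$. By the Riesz representation theorem, $f_*$ has weak derivatives and
\begin{equation}\label{eq:lsc}
c_\zeta\,\cI(f_*)\le\liminf e^{\beta\Gamma_k}\cE_+ .
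\end{equation}

Next we claim that, for $p\in\cC$ supported in $\{y<-1\}$,
\begin{equation}\label{eq:dual}
|m((f_*-\bar f)p)|\le C\,m(p^2)^{1/2},
\end{equation}
with $C$ independent of $p$. In the fluctuating regime, normalize $m(p)=1$ and use \eqref{eq:half} with $\psi=\One_{\{k\}}$. Here $\mu(D)\asymp1/s$ and $\cN\le C/s$. The first two terms of \eqref{eq:half} equal $\mu(D)(\nu(fp)-\mu_k(f)+o(1))$. By \eqref{eq:T}, the $L^2(m)$ norm of $\int_{-L}^0T_tp\,\dd t$ is at most $\frac32m(p^2)^{1/2}$. So \eqref{eq:dual} follows from \eqref{eq:flux} on letting $N\to\infty$ and then $L\to\infty$.

In the rigid regime, \eqref{eq:sin} and $\sum_j\vv_j=0$ show that $\sqrt\beta\,\partial_\ve H+\frac43y\to0$ in $\nu$-measure on $\{|z_0|\le M\}$. Also $\nu(\{|z_0|\le M\}\setminus O)\to0$. Lemma \ref{lem:hardy} with $L=1$ then gives $|\nu((f-\tilde f)p)|\le C\nu(p^2)^{1/2}+o(1)$. This proves \eqref{eq:dual}, since $m(y<-1,z_0\ge\zeta)<\infty$.

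By duality, $(f_*-\bar f)\One_{y<-1}\in L^2(m)$. We also have $f_*\One_{y>1}\in L^2(m)$. For finite $\zeta$ this holds because $m(y>1,z_0<\zeta)<\infty$. For $\zeta=\infty$, which occurs only in the rigid regime, it follows in the same way as \eqref{eq:dual} from the second term in Lemma \ref{lem:hardy}. Since $m(|y|\le1)<\infty$, Lemma \ref{lem:cap} applies to $1-f_*/\bar f$ and gives $\cI(f_*)\ge\bar f^2\capa(\zeta)$. Together with \eqref{eq:lsc} this is \eqref{eq:gate}.

\emph{The case $\zeta_k\to-\infty$.} Describe a point near the face $\theta_0=\pi$ by the variable $q$ of \eqref{eq:layer} and by its orthogonal projection $\omega$ on the face. Let $\varpi$ be the conditional law of $\mu_k$ on the face. Since $\sqrt\beta|\alpha|\to\infty$, Lemma \ref{lem:rigid} provides a set $\Omega$, with $\varpi(\Omega)\to1$, on which $\max_{j\ne0}|\theta_j|<\delta/2$ and $\sum_{j\ne0}|\vv_j||\theta_j-\alpha|=o(|\alpha|)$.

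Fix $M$, and consider $\omega\in\Omega$ and $0<q<M+1$. Passing from $\omega$ to $(q,\omega)$ raises $\theta_{\pm1}$ by $q/(2\beta|\alpha|)$ and changes $\beta H$ by $-q+o(1)$. Hence on this set $\mu_k=(1+o(1))\varrho\,e^q\dd q\,\varpi(\dd\omega)$. The set is contained in $O\cap O_+$, and $\sqrt\beta\,\partial_\ve H\sim\frac43|\zeta_k|$ on it. Lemma \ref{lem:hardy} with $L=|\zeta_k|$, together with \eqref{eq:apriori}, gives
\[
\int_\Omega\int_M^{M+1}(f-\tilde f)^2\,\dd q\,\dd\varpi\le Ce^{-M}.
\]
Since $f(0,\omega)=0$, we have $f(q,\omega)^2\le\int_0^{M+1}(\partial_qf)^2e^{q'}\dd q'$. Therefore
\[
\cE_+\ge(2+o(1))\zeta_k^2\varrho\int_\Omega\int_M^{M+1}f^2\,\dd q\,\dd\varpi\ge K_ke^{-\beta\Gamma_k}\big(\bar f^2-Ce^{-M/2}-o(1)\big).
\]
Letting $M\to\infty$ proves \eqref{eq:gate}.
\end{proof}

\section{Exit without metastability}

We now prove parts (ii) and (iii) of Theorem \ref{thm:exit}. Both lie in the fluctuating regime. Let $T=t$ in case (ii) and $T=t/\Lambda^2$ in case (iii), so that $T$ is bounded and $\Lambda\sqrt T$ converges. Let $E$ be the event that $\theta_0$ hits $\pi$ by time $T$, and let $\qq=e^{2\beta}T^{-1/2}\pp_{\mu_k}$. Followed continuously in time, the coordinates $z_j$ satisfy
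\begin{equation}\label{eq:z}
\dd z_j=\big(\Delta\sS\sqrt\beta\sin(z/\sqrt\beta)\big)_j\,\dd u+\sqrt2\,\dd(B_j-B_{j-1}),
\end{equation}
where $\Delta$ is the discrete Laplacian and the sine acts on each coordinate. We first show that only bonds that start near $\pi$ matter.

\begin{lem}\label{lem:loc}
For $M\ge2$, $\limsup\qq(E,\,|z_0(0)|>M\sqrt T)\le C/M$.
\end{lem}

\begin{proof}
Let $\sigma$ be the first time at which $\theta_0$ is within $\sqrt{T/\beta}$ of $\pi$. Run two chains with the same noise, from configurations whose bonds agree for $|j|\le n=\lfloor N/5\rfloor$. Iterating the integral equation $n$ times shows that, up to time $T$, their bonds $\theta_0$ differ by at most $2(4T)^{n+1}/(n+1)!\le\sqrt{T/\beta}$. So $E$ for one chain implies $\sigma\le T$ for the other. By Lemma \ref{lem:fluct}, the law of these bonds under $\mu_k$ is at most $C$ times their law under $\mu$. Using also reversibility,
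\[
\pp_{\mu_k}(E,\,|z_0(0)|>M\sqrt T)\le C\,\pp_\mu(\sigma\le T,\,|z_0(X(T))|>M\sqrt T).
\]
The Lyons--Zheng decomposition \cite[Section 5.7]{FOT} and Doob's inequality give
\[
\ee_\mu\sup_{u\le T}f(X(u))^2\le C(\mu(f^2)+T\cE(f))
\]
for Lipschitz $f$. Apply this to $\chi(z_0/\sqrt T)(1+|z_j|)$ for each $j$. With $\|z\|=\sum_{|j|\le N/2}2^{-|j|}|z_j|$, we obtain
\[
\ee_\mu\big(1+\|z(X(\sigma))\|;\ \sigma\le T\big)\le C\sqrt Te^{-2\beta}.
\]
By \eqref{eq:z} and Gronwall's lemma, $\ee_x\sup_{u\le T}|z_0(u)-z_0(0)|\le C\sqrt T(1+\|z(0)\|)$ for every $x$. The strong Markov property at $\sigma$ and Markov's inequality finish the proof.
\end{proof}

Call $z_0(0)/\sqrt T$, $(z_j(0))_{j\ne0}$ and $(B_j(T\,\cdot)/\sqrt T)_j$ the \emph{data}, the paths being restricted to $[0,1]$. By Lemma \ref{lem:fluct}(a), on each set $\{|z_0(0)|\le M\sqrt T\}$ their law under $\qq$ converges to a product measure $\qq_\infty$. Its first factor has density $e^{T_\infty u^2/2}/\sqrt{2\pi}$, where $T_\infty=\lim T$. The other factors are standard Gaussian and Wiener measures.

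On the same set, Lemma \ref{lem:fluct}(b) and Gronwall's lemma bound $\qq(|z_j(u)|^3)$ uniformly in $j$ and $u\le T$. Consider the linear equation
\begin{equation}\label{eq:lin}
\dd Z_j=(\Delta\sS Z)_j\,\dd u+\sqrt2\,\dd(B_j-B_{j-1}),\qquad Z(0)=z(0).
\end{equation}
Let $Z^{(n)}$ solve it for $|j|\le n$, with $Z^{(n)}_{\pm(n+1)}=0$. Gronwall's lemma in the norm $\|\cdot\|$ bounds the $\qq$-integral of $\sup_{u\le T}|z_0-Z^{(n)}_0|$ over our set by $CT(2^{-n}+1/\beta)$. The same bound holds for the solution $Z$ of \eqref{eq:lin} on $\zz$. Moreover, $Z_0^{(n)}(T\,\cdot)/\sqrt T$ is a continuous function of $T\ge0$ and of finitely many data. So $z_0(T\,\cdot)/\sqrt T$ converges in law, jointly with the data. Let $E_\infty$ be the event that the limit path hits $0$.

In case (iii) the limit path is a Brownian motion of variance $4$. The mean length of its range is $4\sqrt{2/\pi}$, so $\qq_\infty(E_\infty)=4/\pi$.

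In case (ii) the limit is $Z_0(t\,\cdot)/\sqrt t$. The operator $\Delta\sS$ is a rank one perturbation of $\Delta$, and $((q-\Delta)^{-1})_{00}=(q^2+4q)^{-1/2}$. So, for large $q$, the Laplace transform of $(e^{u\Delta\sS})_{00}$ is
\[
\frac1{2q-\sqrt{q^2+4q}}=\frac{2+\sqrt{1+4/q}}{3q-4}.
\]
This is also the transform of \eqref{eq:A}, because $\frac1\pi\int_0^4\sqrt{(4-x)/x}\,\frac{\dd x}{x+q}=\sqrt{1+4/q}-1$. Thus $(e^{u\Delta\sS})_{00}=A(u)\ge1$. The matrix $\sS$ is a stationary solution of the equation for the covariance of \eqref{eq:lin}. Given $z_0(0)$, the initial covariance is $\sS$ plus the projection on the coordinate $0$. Hence the conditional covariance of $Z_0(u)$ and $Z_0(u')$ is $A(u)A(u')-A(|u-u'|)$. In other words, $Z_0=A\cdot(z_0(0)+\sG)$ with $\sG$ independent of $z_0(0)$. It follows that $\qq_\infty(E_\infty)=F(t)/\sqrt t$.

\medskip
\noindent\textbf{Conclusion of the proof of Theorem \ref{thm:exit}(ii) and (iii).}
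In both cases the starting point has a density, so the maximum and the minimum of the limit path are a.e.\ different from $0$. Therefore $\One_E$ converges to $\One_{E_\infty}$ jointly with the data, and $\qq_\infty(E_\infty)<\infty$ by Lemma \ref{lem:loc}.

Fix $\eps>0$. Choose a continuous $[0,1]$-valued function $\xi$ of finitely many data, vanishing for $|z_0(0)|>M\sqrt T$ for some $M$, such that $\qq_\infty|\One_{E_\infty}-\xi|\le\eps$. By Lemma \ref{lem:loc}, $\limsup\qq|\One_E-\xi|\le\eps$. Hence
\[
\Big|\pp_{\mu_k}(\tau>T)-\ee_{\mu_k}\prod_i(1-\xi^i)\Big|\le\Lambda\sqrt T\,(\eps+o(1)).
\]
For fixed $n$, consider $\sum_{i_1<\dots<i_n}\ee_{\mu_k}(\xi^{i_1}\cdots\xi^{i_n})$. By Lemma \ref{lem:fluct}(a) we may replace $\mu_k$ by $\rP$. Every term is then $O(N^{-n})$, and all but $O(N^{n-1})$ of the terms factorize. So the sum converges to $\varkappa^n/n!$, where $\varkappa=\qq_\infty(\xi)\lim\Lambda\sqrt T$. The Bonferroni inequalities give $\ee_{\mu_k}\prod_i(1-\xi^i)\to e^{-\varkappa}$. Letting $\eps\to0$ proves both statements. \qed

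\section{Motion of the winding number}

We prove parts (i) and (ii) of Theorem \ref{thm:walk} by comparing resolvents; see \cite{LMS} for this approach to metastability. The first step is to replace $\W$ by a smooth function that is almost harmonic near the saddles.

In the definition of $y$, replace each $\theta_j$, $j\ne0$, by $\varsigma(\theta_j)$, where $\varsigma$ is smooth, odd, periodic, and equal to the identity on $[-1,1]$. This changes $y$ only on an event that has $\rP$-probability $o(1)$ and is independent of $\theta_0$. For a large $M$, put
\[
\xi=\chi(z_0/M)\big(\One_{z_0>0}-Q(y)\big),\qquad\Phi=\W+\sum_i\xi^i .
\]
The jumps cancel, so $\Phi$ is smooth and $\nabla\Phi=\sum_i\nabla\xi^i$ almost everywhere. Away from $z_0=0$,
\begin{multline*}
-\frac{\nabla\xi}{\sqrt\beta}=\chi(z_0/M)Q'(y)\,\ve-\frac{\chi'(z_0/M)}M\big(\One_{z_0>0}-Q(y)\big)\nabla\theta_0\\
+\chi(z_0/M)Q'(y)\sum_{j\ne0}\vc_j(\varsigma'(\theta_j)-1)\nabla\theta_j .
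\end{multline*}
When inserted in $\cJ$, the last two terms contribute at most $(C/M+o(1))\cN$, by \eqref{eq:flux}.

To match the first term, take a non-negative, continuous, compactly supported function $p_\infty$ of $y$ alone, with $m(p_\infty)=1$. By \eqref{eq:T},
\[
\int_\rr T_tp_\infty\,\dd t=e^{-2y^2/3}\int p_\infty(u)e^{2u^2/3}\dd u=Q'(y)/r .
\]
Fix $\eps>0$. Let $p\in\cC$ be $p_\infty\chi(z_0/M')$, normalized so that $m(p)=1$. By dominated convergence we can choose $M'$, and then $L$, so that $\eps_L\le\eps$ and $\int_{-L}^LT_tp\,\dd t$ is within $\eps$ of $Q'(y)/r$ in $L^2(m)$. For $M$ large, \eqref{eq:full} and \eqref{eq:flux} now give
\begin{equation}\label{eq:key}
\Big|\frac1{r\Lambda\beta}\sum_i\mu\big(\psi(\hW^i)\nabla\xi^i\cdot\nabla f\big)+\mu\big(f\,\cA\psi(\W)\big)\Big|\le(C\eps+o(1))\cN .
\end{equation}

We treat the two limits together.
\begin{itemize}
\item For the random walk, let $a=1$ and $Y=\W-k$. The test functions $G$ are compactly supported and affine between integers. Set $g=G(\cdot-k)$ and $\mathcal LG(j)=G(j+1)-2G(j)+G(j-1)$.
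\item For the Ornstein--Uhlenbeck process, let $a=s$ and $Y=\W/s$. The test functions are $G\in C_c^\infty(\rr)$. Set $g=G(\cdot/s)$ and $\mathcal LG(u)=G''(u)-uG'(u)$.
\end{itemize}
Let $\hat\mu=(s/a)\mu$, and let $\|\cdot\|_2$ be the norm of $L^2(\hat\mu)$. On this space the semigroup $\hat P_t=P_{a^2t/(r\Lambda)}$ has Dirichlet form $\hat\cE=\frac{sa}{r\Lambda}\cE$. We denote its generator by $\hat L$.

\begin{lem}\label{lem:gen}
For every test function $G$ there are $f_N$ in the domain of $\hat L$ such that $\|f_N-G(Y)\|_2\to0$ and $\|\hat Lf_N-\mathcal LG(Y)\|_2\to0$.
\end{lem}

\begin{proof}
Take $\psi(j)=g(j)-g(j-1)$. Then $\|\psi\|^2\le C/(sa)$, so $sa\cN\le C(\hat\cE(f)^{1/2}+\|f\|_2)$. Also $\|a^2\cA\psi(\W)-\mathcal LG(Y)\|_2\to0$. We claim that, for fixed $M$,
\begin{equation}\label{eq:replace}
\|g(\Phi)-g(\W)\|_2\to0,\qquad sa\,e^{2\beta}\mu\big((g'(\Phi)-\psi(\hW))^2;\ \chi(z_0/M)>0\big)\to0 .
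\end{equation}
Let $(\mu',W,\Xi)$ stand for either $(\mu,\W,\sum_i\xi^i)$ or $(e^{2\beta}\mu(\cdot\,;|z_0|\le2M),\hW,\sum_{i\ne0}\xi^i)$. Then, for all $j$,
\begin{equation}\label{eq:Xi}
\mu'(\Xi^2)\le C\Lambda,\qquad\mu'(\Xi^2+\One_{\Xi\ne0};\ W=j)\le C\Lambda/s .
\end{equation}
Indeed, $\xi$ is odd under $\theta\mapsto-\theta$, so it is centered under $\rP$. It has range $R$. The $|\xi^i|$ are bounded by independent indicators of mean $O(e^{-2\beta})$. Hence $\sum_i|\rE(\xi\xi^i)|\le Ce^{-2\beta}$, and we can argue as in Lemma \ref{lem:fluct}(c). For the second triple, we bound the terms with $0<|i|\le R$ by their indicators; the other terms do not depend on $\theta_0$. The estimate for $\One_{\Xi\ne0}$ is a union bound.

Where $\chi(z_0/M)>0$, we have $\Phi-\sum_{i\ne0}\xi^i\in(\hW-1,\hW)$. In the Ornstein--Uhlenbeck case, the two differences in \eqref{eq:replace} are therefore at most $C|\Xi|/s$ and $C(1+|\Xi|)/s^2$. Then \eqref{eq:replace} follows from \eqref{eq:Xi}, because $\Lambda/s^2=4\pi^2\beta e^{-2\beta}\to0$. In the random walk case both differences are bounded, and they vanish if $\Xi=0$ or if $|W-k|>|\Xi|+C$. Their squares are thus at most $C(\Xi^2+\One_{\Xi\ne0})/(1+|W-k|)^2$. Now \eqref{eq:replace} follows from \eqref{eq:Xi} and $\Lambda\to0$.

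Multiply \eqref{eq:key} by $sa$, and replace $\psi(\hW^i)$ by $g'(\Phi)$. Since $\nabla\xi=\sqrt\beta\sum_jO(3^{-|j|})\nabla\theta_j$, the argument that proves \eqref{eq:flux}, combined with \eqref{eq:replace}, bounds the error by $o(1)\hat\cE(f)^{1/2}$. Let $\eps\to0$ and $M\to\infty$ slowly with $N$. We obtain $\|g(\Phi)-G(Y)\|_2\to0$ and, uniformly in $f\in H^1$,
\[
\big|\hat\cE(g(\Phi),f)+\hat\mu\big(f\,\mathcal LG(Y)\big)\big|\le o(1)\big(\hat\cE(f)^{1/2}+\|f\|_2\big).
\]
Set $f_N=(1-\hat L)^{-1}[(G-\mathcal LG)(Y)]$ and choose $f=g(\Phi)-f_N$. This gives $\hat\cE(f)+\|f\|_2^2\le o(1)(\hat\cE(f)^{1/2}+\|f\|_2)$. So $\|f\|_2\to0$, and both claims follow.
\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem \ref{thm:walk}.}
The test functions form a core for $\mathcal L$, in $\ell^2(\zz)$ for the random walk and in $C_0(\rr)$ for the Ornstein--Uhlenbeck process. The maps $G\mapsto G(Y)$ from these spaces to $L^2(\hat\mu)$ are uniformly bounded. By the Trotter--Kurtz theorem \cite[Chapter 1, Theorem 6.1]{EK}, Lemma \ref{lem:gen} implies $\|\hat P_t[G(Y)]-(e^{t\mathcal L}G)(Y)\|_2\to0$ for every $G$ in the respective space.

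Fix $0<t_1<\dots<t_n$ and test functions $G_1,\dots,G_n$. Let $\Psi_N(x)$ be the expectation of $\prod_jG_j(Y(t_j))$ for the accelerated chain started at $x$, and let $\Psi$ be the corresponding function for the process with generator $\mathcal L$. The Markov property and induction give $\|\Psi_N-\Psi(Y)\|_2\to0$.

For the random walk, $\mu_k\le C\hat\mu$, so $\mu_k(\Psi_N)\to\Psi(0)$. The generator $\mathcal L$ has jump rate $2$, and $1/(2r\Lambda)=3\pi e^{2\beta}/(4N)$. This proves (i).

For (ii), the time unit is $s^2/(r\Lambda)=3e^{2\beta}/(8\pi\beta)$. It remains to condition on a single value of $\W$. The spectral theorem gives $\hat\cE(\Psi_N)\le C/t_1$. Let $0<\delta<1$ and $k<k'\le k+\delta s$. Use \eqref{eq:full} and \eqref{eq:flux}, with fixed $p$ and $L$, for $f=\Psi_N$ and $\psi=\One_{(k,k']}$. Here $\cN\le C\sqrt\delta/s$ and $\cA\psi=\One_{\{k\}}-\One_{\{k'\}}+O(1/s)\One_{[k,k')}$. Hence
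\[
s\,\big|\mu(\Psi_N;\W=k)-\mu(\Psi_N;\W=k')\big|\le C\sqrt\delta .
\]
Averaging over $k'$ and using Lemma \ref{lem:fluct}(a),
\[
\varphi(u_0)\,\mu_k(\Psi_N)=\frac1\delta\int_{u_0}^{u_0+\delta}\Psi\varphi+O(\sqrt\delta)+o(1).
\]
Letting $\delta\to0$ gives $\mu_k(\Psi_N)\to\Psi(u_0)$. Part (iii) was proved after Lemma \ref{lem:llt}. \qed

\section{Concluding remarks and further questions}

The exit time changes its behavior three times as $\beta$ grows. Its law becomes exponential when $2\beta-\log N\to\infty$. The finite size correction to the barrier becomes visible at $\beta\asymp N$. At $\beta\asymp N^2$ the prefactor changes, because the saddle separates from the boundary of the sector. We do not know a closed form for $\kappa$.

In Theorem \ref{thm:exit}(i), the $\mu_k$-variance of $\pp_x(\lambda\tau>t)$ is $S(2t/\lambda)-S(t/\lambda)^2$, which tends to $0$. So the exponential law also holds from $\mu_k$-most deterministic configurations. Our method does not treat a prescribed configuration, such as an exactly twisted state, or winding numbers of order $N$. We have also not proved tightness on path space in Theorem \ref{thm:walk}(ii).

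Finally, the convergence of semigroups in $L^2(\mu)$ shows that the relaxation time is at least $(1-o(1))\,3e^{2\beta}/(8\pi\beta)$ whenever $1\ll\beta\ll N$. In this range it improves the lower bound of \cite{COS}. We expect it to be sharp, and leave the matching upper bound open.

\appendix
\section{Proof of Lemma \ref{lem:cap}}

We may assume $\cI(u)<\infty$. We approximate $u$ by admissible functions in three steps. Note that $u-\One_{z_0>0}\in L^2(m)$.

First replace $u$ by $\One_{z_0>0}+\chi(z_0/M)(u-\One_{z_0>0})$, with $M$ large. This increases $\cI^{1/2}$ by at most $C/M$. The new function equals $0$ for $z_0\le-2M$, and $1$ for $z_0>\min(\zeta,2M)$.

Next let $m_n$ denote integration over the coordinates $z_j$ with $|j|>n$, and let $u_n=m_n(u)$. For $-n\le i<n$ we have $\sD_iu_n=m_n(\sD_iu)$, so these terms of the energy do not increase. The only other terms come from $\partial_{z_{\pm n}}u_n$. For an integer $L\ge1$, use the identity
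\[
\partial_{z_n}=\sum_{j=0}^{L-1}\Big(1-\frac jL\Big)\sD_{n+j}+\frac1L\sum_{j=1}^L\partial_{z_{n+j}}.
\]
Integration by parts gives
\[
\partial_{z_n}u_n=m_n\Big(\sum_{j=0}^{L-1}\Big(1-\frac jL\Big)\sD_{n+j}u+\frac{u-\One_{z_0>0}}L\sum_{j=1}^Lz_{n+j}\Big).
\]
The $L^2(m)$ norm of this function is at most $\big(L\sum_{i\ge n}m((\sD_iu)^2)\big)^{1/2}+CL^{-1/2}$. This tends to $0$ as $n\to\infty$ and then $L\to\infty$. The same holds at $-n$, so $\limsup\cI(u_n)\le\cI(u)$.

Finally, $u_n$ is a bounded function of finitely many variables, and its gradient is supported in a slab of finite measure. With a cutoff in the variables $z_j$, $j\neq0$, replace it outside a large ball by a fixed admissible function of $z_0$. Then translate it slightly in $z_0$ and mollify. These operations change the energy by an arbitrarily small amount, and the result is admissible. This proves the first claim.

We turn to \eqref{eq:capbounds}. By \eqref{eq:T}, in the coordinates $(y,z-y\vv)$ the measure $m$ is the product of $\sqrt r\,e^{2y^2/3}\dd y$ and a probability measure. An admissible $u$ goes from $0$ to $1$ on every line parallel to $\vv$, and $(\partial_\vv u)^2=(\sum_i\ve_i\sD_iu)^2\le\sum_i(\sD_iu)^2$. The Cauchy--Schwarz inequality on each line gives $\cI(u)\ge\sqrt r/\int e^{-2y^2/3}\dd y=r$. The first claim, applied to $Q(y)$, gives $\capa(\infty)\le r$.

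If $u$ is admissible for $\zeta=0$, then $\frac12(1+u(z)-u(-z))$ is admissible for $\zeta=\infty$ and has energy $\frac12\cI(u)$. So $\capa(0)\ge2r$. Functions of $z_0$ alone give
\[
\capa(0)\le\frac{2}{\sqrt{2\pi}}\Big(\int_{-\infty}^0e^{-z^2/2}\dd z\Big)^{-1}=\frac2\pi .
\]
This completes the proof. \qed

\end{document}
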